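\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcounter{stmt}
\newtheorem{definition}[stmt]{Definition}
\newtheorem{proposition}[stmt]{Proposition}
\newtheorem{remark}[stmt]{Remark}

\title{\LARGE \bf A Short Proof that Flatness does not Imply (x,u)-Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flat output of a control system is allowed to involve time derivatives of the input. Gst\"ottner, Kolar and Sch\"oberl showed that these derivatives cannot always be avoided: they found a flat system with three states and two inputs that has no (x,u)-flat output. We give a short proof of their theorem, for the same system, using only the chain rule and linear algebra. Differentiating the system equation with respect to the highest time derivatives of a supposed (x,u)-flat output forces the time derivative of an input to be a function of the state and the input, which is impossible.
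\end{abstract}

\section{INTRODUCTION}

Differential flatness is due to Fliess, L\'evine, Martin and Rouchon \cite{FLMR}. A system $\dot x=f(x,u)$ is flat if $x$ and $u$ can be recovered locally from finitely many time derivatives of an output
\begin{align*}
 y=\varphi(x,u,\dot u,\ldots,u^{(q)})
\end{align*}
with as many components as $u$. If $q=0$, one speaks of an $(x,u)$-flat output. How large $q$ must be taken is a basic question in the search for flat outputs, see \cite{MMR}.

Gst\"ottner, Kolar and Sch\"oberl \cite{GKS} proved that $q=0$ is not always enough. Their system is
\begin{align}\label{eq:sys}
 \dot x_1=u_1\,,\qquad \dot x_2=u_2\,,\qquad
 \dot x_3=x_1+\frac{u_2^2}{2u_1}\,,
\end{align}
where $u_1\neq0$. With $p=u_2/u_1$, it has the $(x,u,\dot u)$-flat output $(p,z)$, where\footnote{In \cite{GKS} this output is normalized as $(p,2z)$. We verify its flatness in Appendix~A.}
\begin{align}\label{eq:z}
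 z=x_2-px_1+\dot p\,\bigl(x_3-px_2+\tfrac12p^2x_1\bigr)\,,
\end{align}
but it has no $(x,u)$-flat output.

The proof in \cite{GKS} has two stages. First, an analysis of relative degrees shows that an $(x,u)$-flat system with two inputs and $n$ states becomes static feedback linearizable after an input transformation and $n$ prolongations of one input. This result is of independent interest, and \cite{HGS} studies its extension to more inputs. Second, the involutivity test for static feedback linearizability is applied to two families of six-state systems, each containing an unknown function. We know of no later simplification of this proof.

The proof below needs neither stage. It uses no prolongations, Lie brackets or linearizability test, no unknown input transformation, and no upper bound on the order of the flat parameterization. Instead, we differentiate one vector equation three times.

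Differentiating with respect to the highest derivatives in a parameterization is an idea of Hilbert \cite{Hilbert}. Our first step is the ruled manifold argument of Rouchon \cite{Rouchon} and Sluis \cite{Sluis}, written out for \eqref{eq:sys}. Avanessoff and Pomet \cite{AP} used Hilbert's technique to recover the results of \cite{Pomet} on $(x,u)$-flatness of control-affine systems with four states. Going one order below the ruled manifold argument, as our third step does, was also proposed by Ollivier and Sadik \cite{OS}. No result of these papers is assumed here.

\section{PRELIMINARIES}

We consider a system $\dot x=f(x,u)$ with two inputs and regard $x,u,\dot u,\ldots$ as independent coordinates. Functions are smooth, open sets are nonempty, and each of them involves only finitely many coordinates.

\begin{definition}
A pair of functions $y=\varphi(x,u,\ldots,u^{(q)})$ is a flat output on an open set if, on this set,
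\begin{align}\label{eq:param}
 x=F_x(y,\ldots,y^{(r-1)})\,,\qquad u=F_u(y,\ldots,y^{(r)})
\end{align}
for some integer $r$ and some smooth maps $F_x$, $F_u$.
\end{definition}

We need one standard fact, which is also used in \cite{GKS}: the differentials $\dd y_j^{(k)}$, $j=1,2$, $0\le k\le r$, are linearly independent on an open dense subset. See e.g. \cite{KSS}, or Appendix~B for a proof. After shrinking the open set, $y,\ldots,y^{(r)}$ therefore range over an open box, and every identity between functions of them may be differentiated with respect to each $y_j^{(k)}$.

The \emph{order} of such a function is the largest $k$ for which it depends on $y_1^{(k)}$ or $y_2^{(k)}$. For a given $j\in\{1,2\}$ we write $D_k=\partial/\partial y_j^{(k)}$. Differentiating the chain rule $\dot x=\sum_{i,l}y_i^{(l+1)}\,\partial F_x/\partial y_i^{(l)}$ gives
\begin{align}\label{eq:rule}
 D_k\dot x=\tfrac{\dd}{\dd t}(D_kx)+D_{k-1}x\,,\qquad 1\le k\le r\,.
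\end{align}

\section{EXAMPLE}

We take $u_1$ and $p=u_2/u_1$ as the inputs of \eqref{eq:sys}, so that $x,p,u_1,\dot p$ are independent coordinates. The column vectors
\begin{align*}
 g=(1,p,\tfrac12p^2)^T,\quad g'=(0,1,p)^T,\quad g''=(0,0,1)^T,
\end{align*}
where the prime denotes $\dd/\dd p$, form a basis of $\mathbb R^3$ for every $p$. In this basis, \eqref{eq:sys} reads
\begin{align}\label{eq:vec}
 \dot x=u_1\,g+x_1\,g''\,.
\end{align}

\begin{proposition}
The system \eqref{eq:sys} has the flat output $(p,z)$ wherever $\ddot p+\dot p^3\neq0$, but there is no open set on which it has an $(x,u)$-flat output.
\end{proposition}

\textit{Proof.} The first assertion is checked in Appendix~A. For the second, suppose that $y=\varphi(x,p,u_1)$ is a flat output on some open set, which we are free to shrink. Let $s\geq0$ be the largest order of a component of $x$. Then $u_1=\dot x_1$ and $p=\dot x_2/\dot x_1$ have order at most $s+1$. Subscripts on $\varphi$ denote partial derivatives, so $\varphi_x$ is a $2\times3$ matrix and $\varphi_p$ is a vector in $\mathbb R^2$.

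\medskip
\textit{\textbf{Step 1.} The order of $p$ is at most $s$, and $y=\varphi(x,p)$.}
For either value of $j$, apply $D_{s+1}$ to \eqref{eq:vec}. Since $D_{s+1}x=0$, the rule \eqref{eq:rule} gives
\begin{align*}
 D_sx=(D_{s+1}u_1)\,g+u_1(D_{s+1}p)\,g'\,.
\end{align*}
Apply $D_{s+1}$ once more. The left side becomes zero, and the coefficient of $g''$ on the right is $u_1(D_{s+1}p)^2$. Hence $D_{s+1}p=0$ for both values of $j$. So $p$ has order at most $s$, and
\begin{align}\label{eq:top}
 D_sx=c\,g\,,\qquad c=D_{s+1}u_1\,.
\end{align}
By the definition of $s$, we can fix $j$ and shrink the open set so that $c$ vanishes nowhere. Applying $D_{s+1}$ to $y=\varphi(x,p,u_1)$ now gives $0=c\,\varphi_{u_1}$. Thus, locally, $y=\varphi(x,p)$.

\medskip
\textit{\textbf{Step 2.} We have $s\geq2$.}
Otherwise the four independent differentials $\dd x_1,\dd x_2,\dd x_3,\dd p$ lie in the span of $\dd y_1,\dd y_2,\dd\dot y_1,\dd\dot y_2$, and so they form a basis of it. Then
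\begin{align*}
 \dot y=\varphi_x(u_1g+x_1g'')+\dot p\,\varphi_p
\end{align*}
depends on neither $\dot p$ nor $u_1$, that is, $\varphi_p=0$ and $\varphi_xg=0$. As $\varphi_x$ is now free of $p$, differentiating $\varphi_xg=0$ with respect to $p$ gives $\varphi_xg'=\varphi_xg''=0$. Hence $\dd y=0$, which is impossible.

\medskip
\textit{\textbf{Step 3.} The contradiction.}
Apply $D_s$ to \eqref{eq:vec}. By \eqref{eq:rule} and \eqref{eq:top}, whose first component is $D_sx_1=c$, we get
\begin{align*}
 \dot c\,g+c\,\dot p\,g'+D_{s-1}x=(D_su_1)\,g+u_1(D_sp)\,g'+c\,g''\,.
\end{align*}
With the abbreviations
\begin{align}\label{eq:munu}
 \mu=(D_sp)/c\,,\qquad \nu=u_1\mu-\dot p
\end{align}
and $\kappa=D_su_1-\dot c$, this says
\begin{align}\label{eq:next}
 D_{s-1}x=\kappa\,g+c\,(\nu g'+g'')\,.
\end{align}
Since $s\geq2$, both $D_s$ and $D_{s-1}$ annihilate $y=\varphi(x,p)$. By \eqref{eq:top} and \eqref{eq:next}, therefore,
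\begin{align}\label{eq:rel}
 \varphi_xg=-\mu\,\varphi_p\,,\qquad
 \varphi_xg''=-\nu\,\varphi_xg'-\lambda\,\varphi_p\,,
\end{align}
where the first relation has been substituted into the second and $\lambda=(D_{s-1}p-\kappa\mu)/c$.

The four vectors $\varphi_xg$, $\varphi_xg'$, $\varphi_xg''$, $\varphi_p$ depend only on $(x,p)$, and they span $\mathbb R^2$ because $\dd y_1$ and $\dd y_2$ are independent. By \eqref{eq:rel}, the two vectors $\varphi_xg'$ and $\varphi_p$ already span $\mathbb R^2$, so they are a basis. Cramer's rule then shows that the coefficients $\mu$ and $\nu$ in \eqref{eq:rel} depend only on $(x,p)$. Thus \eqref{eq:munu} becomes
\begin{align*}
 \dot p=u_1\,\mu(x,p)-\nu(x,p)
\end{align*}
on an open set. This contradicts the independence of the coordinates $x,p,u_1,\dot p$.\hfill$\square$

\begin{remark}
The drift term $x_1g''$ is what puts $g''$ into \eqref{eq:next}, and so what makes $\varphi_xg'$, $\varphi_p$ a basis. Without the drift the conclusion fails. The functions $a$, $b$ of Appendix~A then satisfy $\dot a=-\dot p\,b$ and $\dot b=-\dot p\,x_1$, so $(p,a)$ is an $(x,u)$-flat output wherever $\dot p\neq0$.
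\end{remark}

\section{CONCLUSIONS}

The counterexample of \cite{GKS} can be established directly from the definition of flatness. The obstruction is the term $\dot p$ in \eqref{eq:munu}: it enters a linear relation among the partial derivatives of the flat output, and an output depending only on $x$ and $u$ cannot account for it. We have not addressed the conjecture of \cite{GKS} that input derivatives of arbitrarily high order can be unavoidable.

\section*{APPENDIX}

\subsection*{A. Flatness of \eqref{eq:sys}}

Put
\begin{align*}
 a=x_3-px_2+\tfrac12p^2x_1\,,\qquad b=x_2-px_1\,,
\end{align*}
so that \eqref{eq:z} is $z=b+\dot p\,a$. From \eqref{eq:vec},
\begin{align*}
 \dot a=x_1-\dot p\,b\,,\qquad \dot b=-\dot p\,x_1\,,
\end{align*}
and therefore
\begin{align*}
 \dot z=\ddot p\,a-\dot p^2b=(\ddot p+\dot p^3)\,a-\dot p^2z\,.
\end{align*}
Wherever $\ddot p+\dot p^3\neq0$, we recover in turn
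\begin{gather*}
 a=\frac{\dot z+\dot p^2z}{\ddot p+\dot p^3}\,,\qquad
 b=z-\dot p\,a\,,\qquad x_1=\dot a+\dot p\,b\,,\\
 x_2=b+px_1\,,\qquad x_3=a+px_2-\tfrac12p^2x_1\,,\\
 u_1=\dot x_1\,,\qquad u_2=pu_1
\end{gather*}
from $p$, $z$ and their time derivatives. So $(p,z)$ is a flat output, on the same domain as in \cite{GKS}. A closely related equation is parameterized in the same way in \cite[Sec.~2.2]{AP}.

\subsection*{B. Independence of the Derivatives of a Flat Output}

Suppose that $\dd y,\ldots,\dd y^{(r)}$ are linearly dependent throughout an open set. On a smaller open set they have constant rank and satisfy a nontrivial relation with smooth coefficients. Shrinking again, we solve this relation for a differential of the highest order occurring in it, say $\dd y_2^{(k)}$. Repeated time differentiation shows that, for every $N\geq r$, the span of $\dd y,\ldots,\dd y^{(N)}$ is generated by the $N+1+k$ differentials
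\begin{align*}
 \dd y_1,\ldots,\dd y_1^{(N)},\ \dd y_2,\ldots,\dd y_2^{(k-1)}\,.
\end{align*}
By \eqref{eq:param}, this span contains the $2(N-r+1)$ independent differentials $\dd u,\ldots,\dd u^{(N-r)}$. For large $N$ this is impossible.

\end{document}
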